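# A Short Proof of Sharp Large Deviations for the Cover Time of Tori in Dimensions $d\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that simple random walk covers the torus $(\mathbb Z/N\mathbb Z)^d$, $d\ge3$, by time $\gamma g(0)N^d\log N^d$ with probability $\exp(-(1+o(1))N^{d(1-\gamma)})$. Li, Shi and Xu proved this for $\gamma\in(\frac{d+2}{2d},1)$, using couplings with random interlacements and a loop-insertion surgery. Our proof needs neither, and it works for every $\gamma\in(0,1)$. Both bounds come from cutting the walk into short pieces and conditioning on their endpoints.

## 0. Introduction

How long a random walk needs to visit every site of a finite graph is a classical question, and the discrete torus is one of its basic examples. Let $X=(X_t)_{t\ge0}$ be discrete-time simple random walk on $\mathbb T_N=(\mathbb Z/N\mathbb Z)^d$, $d\ge3$, with law $\mathsf P$ when $X_0$ is uniform. Its cover time $\mathfrak C_N$ has mean asymptotic to
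$$t_{\rm cov}=g(0)N^d\log N^d,$$
where $g$ is the Green's function of the walk on $\mathbb Z^d$; see [1, Chapter 7]. Belius [4] showed that the fluctuations of $\mathfrak C_N$ are of Gumbel type.

This article concerns the unlikely event of early coverage,
$$U_{\gamma,N}=\{\mathfrak C_N\le\gamma t_{\rm cov}\},\qquad \gamma\in(0,1).$$
Goodman and den Hollander [9] proved a stretched exponential upper bound for its Brownian analogue, and Comets, Gallesco, Popov and Vachkovskaia [6] found the exponent in the planar case. Li, Shi and Xu [12] then proved that $\log\mathsf P(U_{\gamma,N})\sim-N^{d(1-\gamma)}$ for $\gamma\in(\frac{d+2}{2d},1)$. For all $\gamma\in(0,1)$ they obtained the lower bound $\exp(-CN^{d(1-\gamma)})$ with an unspecified constant $C$.

We prove their sharp asymptotics by an elementary argument, which also removes the restriction on $\gamma$.

**Theorem 0.1.** *For every $d\ge3$ and every $\gamma\in(0,1)$,*
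$$\lim_{N\to\infty}\frac{\log\mathsf P(U_{\gamma,N})}{N^{d(1-\gamma)}}=-1.$$

This contains both Theorem 0.1 and Theorem 0.2 of [12], the latter with any $C>1$ once $N$ is large.

### 0.1. Proof overview and discussion

At time $\gamma t_{\rm cov}$, each site is unvisited with probability about $N^{-d\gamma}$. The theorem says that these events behave as if they were independent. We obtain exact independence by cutting the path into short pieces and revealing only their endpoints.

For the **upper bound**, we cut in space, using cubes of polylogarithmic side. Given the endpoints of the excursions into the cubes, different cubes are covered independently. Let $h_x$ be the conditional expected number of excursions that visit $x$. Then $x$ is missed with probability about $e^{-h_x}$, and the walk spends an expected time of about $g(0)h_x$ there. The time limit thus forces the average of $h_x$ to be at most about $\gamma\log N^d$. By convexity, the sum of the $e^{-h_x}$ is then at least about $N^{d(1-\gamma)}$. The estimates hold for *every* choice of endpoints, so we never need to know their distribution.

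For the **lower bound**, we cut in time, into blocks of a fixed length $L$. Given the endpoints of the blocks, the events that individual sites are missed have a bounded range of dependence. With high probability all of them are unlikely. The Lovász local lemma then bounds the probability that none occurs by essentially the value it would have under independence.

The proof in [12], the only earlier one we know of, rests on the strong coupling with random interlacements from [14], the Gumbel law for cover levels from [3], and a reversible scheme for inserting loops into the path. The error in the coupling is the source of the threshold $\frac{d+2}{2d}$. Here the only external inputs are the three textbook results in Section 1.1.

Several of our devices have precedents. Conditioning on the endpoints of excursions is standard in the study of late points [7, 13]. Conditioning on the positions at equally spaced times is used for the Wiener sausage in [5]. The Poisson picture behind the theorem is described in [9], and the upper bound in [12] also proceeds by making boxes independent. Li and Shi [11] use conditionally independent boxes with a thin boundary layer removed, together with a local Poisson estimate, for the hard-wall problem of the Gaussian free field.

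For random interlacements, the analogous problem changes regime at $\gamma=2/d$, because below this value it is cheaper to raise the intensity throughout the set to be covered [11, 12]. Theorem 0.1 shows that there is no such change on the torus, where the total time is fixed.

### 0.2. Organization of this article

Section 1 sets up notation, states the classical inputs and proves a hitting estimate. Section 2 proves the upper bound in Theorem 0.1, and Section 3 proves the lower bound.

Constants $c,C>0$ may change from line to line and depend only on $d$ and $\gamma$ unless stated otherwise. Throughout, $N$ is taken sufficiently large.

## 1. Notation and preliminaries

Fix $\gamma\in(0,1)$ and put
$$n=N^d,\qquad u=\gamma\log n,\qquad T=\lfloor g(0)nu\rfloor,\qquad \mu=ne^{-u}=N^{d(1-\gamma)}.$$
Thus $U_{\gamma,N}=\{\mathfrak C_N\le T\}$. We write $\mathsf P_x$ and $\mathsf E_x$ for the walk started at $x$, on $\mathbb Z^d$ or on $\mathbb T_N$. By translation invariance, $\mathsf P(U_{\gamma,N})=\mathsf P_0(U_{\gamma,N})$. Let $H_A=\inf\{t\ge0:X_t\in A\}$ and $H_x=H_{\{x\}}$. On both graphs, $|x-y|$ denotes graph distance.

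### 1.1. Classical results

The Green's function $g(x)=\sum_{t\ge0}\mathsf P_0(X_t=x)$ on $\mathbb Z^d$ satisfies [10, Theorem 4.3.1]
$$g(x)\le C(1+|x|)^{2-d}.\tag{1.1}$$
To reach $y$ from $z\ne y$, the walk must first reach a neighbour of $y$. From there, by symmetry, it hits $y$ with probability equal to the return probability $1-1/g(0)$. Hence, on $\mathbb Z^d$,
$$\mathsf P_z(H_y<\infty)=\frac{g(z-y)}{g(0)}\le\kappa:=1-\frac1{g(0)}<1\qquad(z\neq y).\tag{1.2}$$

**Lemma 1.1** (Difference estimate, [10, Theorem 6.3.8]). *Let $r$ be sufficiently large. If $f:\mathbb Z^d\to[0,\infty)$ is harmonic in the Euclidean ball of radius $r$ around $x$, then $|f(y)-f(x)|\le Cf(x)/r$ for every neighbour $y$ of $x$.*

**Lemma 1.2** (Lovász local lemma, [8], in the form of [2, Lemma 5.1.1]). *Let $(E_x)$ be events indexed by the vertices of a finite graph. Suppose that each $E_x$ is independent of the $\sigma$-field generated by the $E_y$ with $y\ne x$ and $y\not\sim x$. If numbers $z_x\in[0,1)$ satisfy $P(E_x)\le z_x\prod_{y\sim x}(1-z_y)$ for all $x$, then*
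$$P\Big(\bigcap_xE_x^c\Big)\ge\prod_x(1-z_x).$$

### 1.2. Hitting a fixed finite set

This subsection is needed only for the lower bound. The transition probabilities $p_t$ of the walk on $\mathbb T_N$ obey the standard bounds
$$p_t(x,y)\le C\big(t^{-d/2}+n^{-1}\big),\qquad \big|p_t(x,y)+p_{t+1}(x,y)-2/n\big|\le2e^{-ct/N^2}\qquad(t\ge1).\tag{1.3}$$
To see this, write $p_t(x,y)=n^{-1}\sum_\xi\lambda_\xi^te^{2\pi i\xi\cdot(y-x)}$, where $\xi\in\{0,\frac1N,\dots,\frac{N-1}N\}^d$ and $\lambda_\xi=d^{-1}\sum_j\cos(2\pi\xi_j)$. We have $|\lambda_\xi|\le e^{-c\Delta(\xi)^2}$, where $\Delta(\xi)$ is the distance from $\xi$ to $\mathbb Z^d\cup(\frac12+\mathbb Z)^d$. Summing over $\xi$ gives $p_t\le Cn^{-1}(1+N/\sqrt t)^d$, which is the first bound. The second holds because $\Delta(\xi)\ge1/(2N)$ unless $\xi=0$ or $\lambda_\xi=-1$.

Let $S=\lfloor N^{5/2}\rfloor$, so that $S/n\le N^{-1/2}$. For a finite nonempty set $A\subset\mathbb Z^d$, define
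$$\Gamma(A)=\frac{|A|}{\max_{y\in A}\sum_{y'\in A}g(y-y')}.$$
Then $\Gamma(\{0\})=1/g(0)$. By (1.1), $\Gamma(A)$ can be made arbitrarily large by taking many points far apart.

**Lemma 1.3.** *For each fixed $A$ there is a constant $C_A$ such that, for all $x,z\in\mathbb T_N$,*
$$\mathsf P_z(H_{x+A}<S)\ge(1-C_AN^{-1/4})\,\Gamma(A)\,\frac Sn.$$

*Proof.* Let $V$ be the number of visits to $x+A$ before time $S$. Group the times in $[N^{9/4},S)$ into consecutive pairs. The second bound in (1.3) gives
$$\mathsf E_zV\ge(1-CN^{-1/4})|A|S/n.$$
For $y,y'\in A$ and $t\le N/2$, the probability $p_t(y,y')$ equals its counterpart on $\mathbb Z^d$. Using the first bound in (1.3) for larger $t$, we get $\sum_{t<S}p_t(y,y')\le g(y-y')+CN^{-1/2}$. The strong Markov property therefore yields
$$\mathsf E_zV\le\mathsf P_z(H_{x+A}<S)\,\max_{y\in A}\sum_{y'\in A}\big(g(y-y')+CN^{-1/2}\big).$$
Comparing the two displays proves the lemma. ∎

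## 2. Proof of the upper bound in Theorem 0.1

Set $s=\lfloor(\log n)^2\rfloor$ and $R=s^3$. What matters about these scales is that $u/s\to0$ and $R=n^{o(1)}$. Let
$$Q=\{1,\dots,R-1\}^d,\qquad K=\{2s^2,\dots,R-2s^2\}^d.$$
For $w\in\{0,\dots,\lfloor N/R\rfloor-1\}^d$, we call $Q+Rw\subset\mathbb T_N$ a *cube* and $K+Rw$ its *core*. There are at most $n/R^d$ cubes. They are disjoint, no two are adjacent, and none contains $0$. The union $\mathcal K$ of the cores satisfies
$$|\mathcal K|\ge(1-C/s)n.\tag{2.1}$$

Start the walk at $0$ and put $\sigma_0=0$. Let $\rho_i$ be the first time after $\sigma_{i-1}$ at which it is in a cube, and $\sigma_i$ the first time after $\rho_i$ at which it is not. The $i$-th *excursion* is $(X_t)_{\rho_i\le t\le\sigma_i}$. Apart from its last point, it lies in a single cube. Let $V_i$ be the number of its visits to $\mathcal K$.

Fix $k\ge1$ and any possible values of the endpoints $(X_{\rho_i},X_{\sigma_i})_{i\le k}$. Write $\mathbf P$ and $\mathbf E$ for the law and expectation conditioned on these values. By the strong Markov property, the first $k$ excursions are independent under $\mathbf P$. Each is a walk stopped on leaving its cube and conditioned on its exit point. For $i\le k$ and $x\in\mathcal K$, put
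$$\pi_i(x)=\mathbf P(\text{excursion $i$ visits }x),\qquad h_x=\sum_{i\le k}\pi_i(x).$$
All estimates in this section are uniform in $k$ and in the endpoints.

**Proposition 2.1.** *There is a constant $\theta\in(\frac12,1)$ such that, for all $i\le k$ and all distinct $x,y\in\mathcal K$,*
$$\pi_i(x)\le C/s,\tag{2.2}$$
$$\mathbf P(\text{excursion $i$ visits $x$ or }y)\ge\theta\big(\pi_i(x)+\pi_i(y)\big),\tag{2.3}$$
$$\mathbf EV_i\ge(1-C/s)\,g(0)\sum_{z\in\mathcal K}\pi_i(z),\qquad \mathbf EV_i^2\le2g(0)R^d\,\mathbf EV_i.\tag{2.4}$$

We first deduce the upper bound, and prove the proposition in Section 2.2.

### 2.1. Proof of the upper bound assuming Proposition 2.1

Let $A_k$ be the event that the first $k$ excursions cover $\mathcal K$ and that $V_1+\dots+V_k\le T+R$.

Suppose that $U_{\gamma,N}$ occurs and that the $R$ steps after time $T$ all go in the first positive coordinate direction. Then any excursion in progress at time $T$ ends by time $T+R$. So $A_k$ occurs, with $k\le T$ the number of excursions begun by time $T$. Hence
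$$(2d)^{-R}\,\mathsf P(U_{\gamma,N})\le\sum_{k=1}^T\mathsf P_0(A_k).$$
Since $R+\log T=o(\mu)$, it suffices to show that for each fixed $\varepsilon>0$,
$$\mathbf P(A_k)\le\exp\big(-(1-\varepsilon-o(1))\mu\big).\tag{2.5}$$
We distinguish two cases according to the endpoints.

**Case 1: $\sum_{x\in\mathcal K}h_x>n(u+\varepsilon)$.** In this case the excursions are unlikely to fit into the available time. Take $\lambda=1/(sR^d)$. The inequality $e^{-a}\le1-a+a^2/2$ for $a\ge0$, together with (2.4), gives
$$\mathbf Ee^{-\lambda V_i}\le1-\lambda\Big(1-\frac{g(0)}s\Big)\mathbf EV_i\le\exp\Big(-\lambda(1-C/s)\,g(0)\sum_{x\in\mathcal K}\pi_i(x)\Big).$$
By independence, Markov's inequality and $u/s\to0$,
$$\mathbf P(A_k)\le\exp\big(\lambda(T+R)-\lambda(1-C/s)\,g(0)\,n(u+\varepsilon)\big)\le\exp\big(-(\varepsilon-o(1))\,g(0)\lambda n\big).$$
As $\lambda n=n^{1-o(1)}\gg\mu$, this proves (2.5).

**Case 2: $\sum_{x\in\mathcal K}h_x\le n(u+\varepsilon)$.** In this case the excursions are unlikely to cover $\mathcal K$. Say that a site is *missed* if none of the first $k$ excursions visits it. Write
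$$\mathbf P(x\text{ is missed})=\prod_{i\le k}(1-\pi_i(x))=:e^{-\ell_x}.$$
By (2.2),
$$0\le\ell_x\le(1+C/s)h_x.\tag{2.6}$$
For a core $B$, let $q_B=\mathbf P(\text{some site of $B$ is missed})$. We claim that
$$q_B\ge e^{-u}\Big(\sum_{x\in B}(1+u-\ell_x)-1\Big).\tag{2.7}$$

If $e^{-\ell_x}\ge e^{-u}R^d(1+u)$ for some $x\in B$, then (2.7) is immediate. Indeed, $q_B\ge e^{-\ell_x}$, while the right side of (2.7) is at most $e^{-u}R^d(1+u)$.

Otherwise, every $x\in B$ has $\ell_x\ge u-\log(R^d(1+u))$, so $h_x\ge(1-o(1))u$ by (2.6). For distinct $x,y\in B$, (2.3) and $2\theta>1$ then give
$$\mathbf P(x\text{ and }y\text{ are both missed})\le e^{-\theta(h_x+h_y)}\le e^{-(2\theta-o(1))u}\le e^{-u}R^{-2d}.$$
Bonferroni's inequality yields $q_B\ge\sum_{x\in B}e^{-\ell_x}-e^{-u}$. The tangent line bound $e^{-\ell}\ge e^{-u}(1+u-\ell)$ completes the proof of (2.7).

Now sum (2.7) over the cores. By (2.1), (2.6) and $u/s\to0$,
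$$\sum_Bq_B\ge e^{-u}\Big((1-C/s)\,n(1+u)-(1+C/s)\,n(u+\varepsilon)-\frac n{R^d}\Big)=(1-\varepsilon-o(1))\mu.$$
Different cores are visited by different excursions, so they are covered independently under $\mathbf P$. Therefore
$$\mathbf P(A_k)\le\prod_B(1-q_B)\le\exp\Big(-\sum_Bq_B\Big),$$
which proves (2.5). Letting $\varepsilon\downarrow0$ gives the upper bound. ∎

### 2.2. Proof of Proposition 2.1

By translation, we may work in $\mathbb Z^d$ and assume that excursion $i$ runs in $Q$. It visits no core other than $K$, so it is enough to consider $x,y\in K$. Let $\sigma$ be the exit time from $Q$, and let $b$ be the prescribed exit point. For $z\in Q$, set
$$f(z)=\mathsf P_z(X_\sigma=b),\qquad \mathsf P^b_z=\mathsf P_z(\,\cdot\mid X_\sigma=b).$$
The function $f$ is positive and harmonic in $Q$, and the laws $\mathsf P_z^b$ satisfy the strong Markov property before $\sigma$. The excursion has law $\mathsf P_a^b$ for some $a\in Q$ adjacent to $Q^c$. In particular, $a$ is at distance at least $s$ from $K$.

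Let $y\in K$ and $|z-y|\le s$. Apply Lemma 1.1 with $r=s^2$ at each step of a shortest path from $z$ to $y$. This gives $f(y)/f(z)\le(1+C/s^2)^s\le1+C/s$, so
$$\mathsf P_z^b(H_y<\sigma)=\mathsf P_z(H_y<\sigma)\frac{f(y)}{f(z)}\le(1+C/s)\frac{g(z-y)}{g(0)}.$$
By (1.1), this is at most $C/s$ when $|z-y|=s$. A walk that starts farther away must pass through a site at distance exactly $s$ from $y$ before reaching $y$. Together with (1.2), we obtain for all $y\in K$ and $z\in Q$
$$\mathsf P_z^b(H_y<\sigma)\le\begin{cases}C/s&\text{if }|z-y|\ge s,\\ \kappa':=(1+\kappa)/2&\text{if }z\ne y.\end{cases}\tag{2.8}$$

The first line of (2.8) gives (2.2). Using the second line at the first visit to $\{x,y\}$, we see that
$$\mathsf P_a^b(\text{both $x$ and $y$ are visited})\le\kappa'\,\mathsf P_a^b(\text{$x$ or $y$ is visited}).$$
Hence $\pi_i(x)+\pi_i(y)\le(1+\kappa')\,\mathsf P_a^b(\text{$x$ or $y$ is visited})$. This is (2.3) with $\theta=1/(1+\kappa')$.

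Finally, for $y\in K$, the expected number of visits to $y$ before $\sigma$ under $\mathsf P_y^b$ is
$$\sum_{t\ge0}\mathsf P_y(X_t=y,\ t<\sigma)\frac{f(y)}{f(y)}=g(0)-\mathsf E_y\,g(X_\sigma-y)\in[\,g(0)-C/s,\ g(0)\,],$$
by (1.1). The lower estimate, applied at the first visit to each $y$, gives the first part of (2.4). The upper estimate shows that, from any starting point in $Q$, the conditioned walk visits $K$ at most $g(0)R^d$ times on average. Since
$$V_i^2\le2\sum_{t<\sigma}\mathbf 1_K(X_t)\sum_{t\le t'<\sigma}\mathbf 1_K(X_{t'}),$$
the Markov property at time $t$ gives the second part. ∎

## 3. Proof of the lower bound in Theorem 0.1

Let $L$ be a positive integer that does not depend on $N$, and put $m=\lfloor T/L\rfloor$. For $0\le j<m$, the $j$-th *block* is $(X_t)_{jL\le t\le(j+1)L}$. Let
$$\mathcal G=\sigma(X_0,X_L,\dots,X_{mL}).$$
Given $\mathcal G$, the blocks are independent, and each is uniform among the paths of length $L$ with the prescribed endpoints. Define
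$$E_x=\{H_x>mL\},\qquad v_x=\mathsf P(E_x\mid\mathcal G).$$

**Proposition 3.1.** *There are an integer $L=L(d,\gamma)$ and a sequence $\delta_N\to0$ such that*
$$\mathsf E\sum_{x\in\mathbb T_N}v_x\le(1+o(1))\mu,\tag{3.1}$$
$$\mathsf P\Big(\max_{x\in\mathbb T_N}v_x>\delta_N\Big)\le\frac1n.\tag{3.2}$$

### 3.1. Proof of the lower bound assuming Proposition 3.1

Fix $\varepsilon\in(0,1)$ and consider the $\mathcal G$-measurable event
$$F=\Big\{\max_xv_x\le\delta_N,\quad \sum_xv_x\le(1+\varepsilon)\mu\Big\}.$$
By Proposition 3.1 and Markov's inequality, $\mathsf P(F)\ge\frac\varepsilon{1+\varepsilon}-o(1)\ge\varepsilon/3$.

Given $\mathcal G$, the event $E_x$ depends only on the blocks that start within distance $L$ of $x$. It is therefore independent of the family $\{E_y:|y-x|>2L\}$. We apply Lemma 1.2 under $\mathsf P(\,\cdot\mid\mathcal G)$ to the graph that joins distinct sites at distance at most $2L$. Its degrees are at most $D=(4L+1)^d$.

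On $F$, take $z_x=(1+\varepsilon)v_x$. The hypothesis of the lemma holds because $(1+\varepsilon)(1-2\delta_N)^D\ge1$ for large $N$. Thus, on $F$,
$$\mathsf P(\mathfrak C_N\le mL\mid\mathcal G)\ge\prod_x\big(1-(1+\varepsilon)v_x\big)\ge\exp\Big(-(1+\varepsilon)^2\sum_xv_x\Big)\ge e^{-(1+\varepsilon)^3\mu}.$$
Since $mL\le T$, we conclude that $\mathsf P(U_{\gamma,N})\ge\frac\varepsilon3e^{-(1+\varepsilon)^3\mu}$. Letting $\varepsilon\downarrow0$ gives the lower bound. ∎

### 3.2. Proof of Proposition 3.1

*Proof of (3.1).* This holds for any fixed $L$. Apply Lemma 1.3 with $A=\{0\}$ on $\lfloor mL/S\rfloor$ successive time intervals of length $S$. Their total length is at least $g(0)nu-2S$, so
$$\mathsf Ev_x=\mathsf P(H_x>mL)\le\exp\Big(-(1-CN^{-1/4})\,\frac{g(0)nu-2S}{g(0)n}\Big)=(1+o(1))e^{-u}.$$
Summing over $x$ gives (3.1).

*Proof of (3.2).* Choose a finite set $A\subset\mathbb Z^d$ with $\Gamma(A)\ge13/\gamma$. Then choose $L$ so large that, on $\mathbb Z^d$,
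$$\max_{y\in A}|y|\le L/4\qquad\text{and}\qquad\mathsf P_0\Big(\max_{t\le2L}|X_t|\le L/4\Big)\ge\frac12.$$
The second condition can be met by the law of large numbers.

Fix $x\in\mathbb T_N$. Call a block *close* if both of its endpoints are within distance $L/2$ of $x$, and let $Z_x$ be the number of close blocks. Note that $Z_x$ is $\mathcal G$-measurable.

The endpoints of a close block are joined by a path through $x$ of some length $L'\le L$. Together with the block, this path forms a closed path of length $L+L'<N$. Such a closed path lifts to a closed path in $\mathbb Z^d$, so $L+L'$ is even. Adding back-and-forth steps, we obtain a path through $x$ of length exactly $L$ with the same endpoints as the block. Given $\mathcal G$, each close block therefore visits $x$ with probability at least $(2d)^{-L}$, and
$$v_x\le\big(1-(2d)^{-L}\big)^{Z_x}.\tag{3.3}$$

It remains to show that there are many close blocks. Consider $J=\lfloor mL/(S+2L)\rfloor$ successive time windows of length $S+2L$ in $[0,mL]$. Suppose that the walk hits $x+A$ less than $S$ steps into a window, and then stays within distance $L/4$ of the hitting point for $2L$ steps. Those $2L$ steps contain a whole block, and that block is close. By Lemma 1.3, whatever happened before it, each window thus contains a close block with conditional probability at least
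$$\beta=\tfrac12(1-C_AN^{-1/4})\,\Gamma(A)\,S/n.$$
Different windows contain different blocks. Since $J\sim g(0)nu/S$ and $g(0)\ge1$, we have $\beta J\ge6\log n$. Hence
$$\mathsf Ee^{-Z_x}\le\big(1-(1-e^{-1})\beta\big)^J\le e^{-\beta J/2}\le n^{-3}.$$
Markov's inequality gives $\mathsf P(Z_x\le\log n)\le n^{-2}$. A union bound over $x$ and (3.3) now prove (3.2), with $\delta_N=(1-(2d)^{-L})^{\log n}$. ∎

This completes the proof of Theorem 0.1.
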